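\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Main question}
\numberwithin{equation}{section}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Eb}{\mathbf{E}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Interpolation for nonspecial curves via secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atanasov, Larson, and Yang proved that, in characteristic zero, the normal
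bundle of a general nonspecial curve of degree $d$ and genus $g$ in $\Pbb^r$
satisfies interpolation for all but three triples $(d,g,r)$. We give a short
proof of their theorem, with no computer calculation and no induction on $g$
or $r$. We fix points on a rational normal curve and let $g$ chords move. The
first-order deformations of the resulting curves sweep out a secant variety
inside the tangent cone to the locus of point configurations that lie on a
curve of genus $g$, and a method of Terracini gives the dimension of this
secant variety.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{S:introduction}

A basic measure of how freely a curve moves in projective space is the number
of general points it can be made to contain. This paper is about that number
for \emph{nonspecial} curves, by which we mean smooth connected nondegenerate
curves $C \subset \Pbb^r$ with $H^1(\Oc_C(1)) = 0$. Those of degree $d$ and
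genus $g$ exist when $d \geq g + r$, and form an irreducible family.

\begin{question}
How many general points of $\Pbb^r$ lie on a nonspecial curve of degree $d$
and genus $g$?
\end{question}

The family has dimension $\chi(N_C) = (r+1)d - (r-3)(g-1)$, and each point
should impose $r-1$ conditions. The infinitesimal form of this expectation is
that the normal bundle $N_C$ \emph{satisfies interpolation}: $H^1(N_C) = 0$,
and a general effective divisor $D$ of each degree has
\[
H^0(N_C(-D)) = 0 \qquad\text{or}\qquad H^1(N_C(-D)) = 0.
\]
Rational curves were treated by Sacchiero \cite{Sacchiero} and Ran \cite{Ran},
and space curves were studied by Perrin \cite{Perrin} and Atanasov
\cite{Atanasov}. The general result is the main theorem of \cite{ALY}.

\begin{theorem}[Atanasov--Larson--Yang]
\label{T:main}
Let $r \geq 2$ and $d \geq g + r$. The normal bundle of a general nonspecial
curve of degree $d$ and genus $g$ in $\Pbb^r$ satisfies interpolation if and
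only if $(d,g,r)$ is not one of
\begin{equation}
\label{E:exceptions}
(5,2,3), \qquad (6,2,4), \qquad (7,2,5).
\end{equation}
\end{theorem}

\begin{corollary}[Atanasov--Larson--Yang]
\label{T:points}
Let $r \geq 3$ and $d \geq g + r$. The answer to the main question is $9$ for
the triples \eqref{E:exceptions}, and otherwise it is
\[
\left\lfloor \frac{(r+1)d - (r-3)(g-1)}{r-1} \right\rfloor.
\]
\end{corollary}

The proof in \cite{ALY} breaks lines off the curve one or two at a time. Each
line leaves behind a modification of the normal bundle, so the induction runs
over a larger class of bundles, indexed by nine kinds of marked points. It is
completed by a long combinatorial analysis and a computer search. Larson and
Vogt \cite{LV} have since extended the theorem to all Brill--Noether curves and
to every characteristic, again by a computer-assisted induction on modified
normal bundles. Our purpose is to prove Theorem~\ref{T:main} directly. We use
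no result of either paper, and we do not recover the extension in \cite{LV}.

We start from a familiar degeneration. Let $B \subset \Pbb^r$ be a rational
normal curve, let $D$ consist of $n$ points of $B$, and let $X$ be the union of
$B$ with $g$ chords. The group $H^1(N_B(-D))$ is dual to the space of forms
$G(x,y)$ of bidegree $(r-2,\, n-r-4)$ on $B \times B$. Riemann--Roch asks each
chord $\overline{xy}$ to lower $h^1$ by four. In fact the chord imposes only
the two conditions
\[
G(x,y) = G(y,x) = 0,
\]
so semicontinuity from the pair $(X,D)$ is not enough.

The key observation is that the other two conditions come from moving the
chord. Let $W \subset (\Pbb^r)^n$ be the closure of the locus of configurations
lying on a nonspecial curve of degree $r+g$ and genus $g$. All the curves $X$
pass through the \emph{same} configuration $D$. Their first-order deformations
therefore all give vectors in the tangent cone to $W$ at $D$, and this cone has
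the same dimension as $W$. For example, take eight points on a twisted cubic.
Then $H^1(N_B(-D))$ has dimension four, each chord accounts for a plane in it,
and these planes fill a dense subset. Hence an elliptic quartic passes through
eight general points.

In general one obtains a secant variety of the threefold scroll attached to one
of Schwarzenberger's rank two bundles on $\Sym^2 B = \Pbb^2$
\cite{Schwarzenberger}. We bound its dimension by the method that Terracini
\cite{Terracini} used for pairs of ternary forms; see Dionisi and Fontanari
\cite{DF} for a modern account. One inequality isolates the three exceptions,
together with two further triples, which we settle by taking $B$ to be
elliptic. The other borrowed ingredients are the description of normal bundles
of nodal curves by Hartshorne and Hirschowitz \cite{HH}, and the interpretation
of conormal sections on $B \times B$, which is standard in the theory of
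Gaussian maps \cite{Wahl}.

\subsection*{Summary}

Section~\ref{S:cones} restates interpolation as a formula for the codimension
of $W$, and gives the tangent cone bound. In Section~\ref{S:lines} we compute
the tangent vectors obtained by attaching lines to a curve, and show that a
$1$-secant line always has the expected effect; this reduces the theorem to
$d = g+r$. Section~\ref{S:secant} relates chords to secant varieties and
explains Terracini's method. We apply it to rational normal curves in
Section~\ref{S:rational}, and to elliptic normal curves in
Section~\ref{S:elliptic}. Section~\ref{S:proof} assembles the proof of
interpolation. Finally, Section~\ref{S:exceptional} shows that the three
exceptions do occur, and deduces Corollary~\ref{T:points}.

\subsection*{Conventions}

\begin{itemize}
\item The ground field is algebraically closed of characteristic zero.
\item For $r = 2$, a general nonspecial curve means a general unramified map
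  $C \to \Pbb^2$ with $H^1(\Oc_C(1)) = 0$. Its normal bundle is a line bundle
  and a quotient of $\Oc_C(1)^3$, hence has no $H^1$. Each general point
  imposes one condition on its sections until none remain, so
  Theorem~\ref{T:main} holds. From now on we fix $r \geq 3$ and omit it from
  the notation.
\item We write $\Delta$ for the diagonal in the square of a curve, and
  $\equiv$ for numerical equivalence.
\end{itemize}

\section{Interpolation and tangent cones}
\label{S:cones}

In this section, we turn interpolation into a statement about dimensions. Let
$\Hc_{d,g}$ be the open subscheme of the Hilbert scheme of $\Pbb^r$
parameterizing connected nondegenerate curves $C$ of degree $d$ and arithmetic
genus $g$, with at worst nodes, such that $H^1(\Oc_C(1)) = 0$. We always assume
$d \geq g + r$; attaching lines to a rational normal curve as in
Lemma~\ref{T:lines} shows that $\Hc_{d,g}$ is then nonempty.

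\begin{lemma}
\label{T:hilbert}
The scheme $\Hc_{d,g}$ is smooth and irreducible, its general member is smooth,
and every member satisfies $H^1(N_C) = 0$.
\end{lemma}

\begin{proof}
The Euler sequence gives an exact sequence
$\Oc_C(1)^{r+1} \to N_C \to T^1_C \to 0$, where $T^1_C$ is supported at the
nodes. The image of the first map has no $H^1$. So $H^1(N_C) = 0$, and
$H^0(N_C) \to H^0(T^1_C)$ is surjective. These two conditions imply that the
Hilbert scheme is smooth at $C$ and that a general deformation of $C$ is smooth
\cite[\S1]{HH}. A smooth member is given by a curve of genus $g$, a nonspecial
line bundle of degree $d$, and $r+1$ sections, subject to open conditions. Such
data vary in an irreducible family.
\end{proof}

Let $\Hc_{d,g,n}$ parameterize curves in $\Hc_{d,g}$ with $n$ distinct smooth
points $p_1, \dots, p_n$. It is smooth over $\Hc_{d,g}$ with irreducible
general fiber, so it too is smooth and irreducible. Consider the map
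\[
\Phi \colon \Hc_{d,g,n} \longrightarrow (\Pbb^r)^n, \qquad
(C; p_1, \dots, p_n) \longmapsto (p_1, \dots, p_n).
\]
A tangent vector to the source is a section $\sigma \in H^0(N_C)$ together with
a lift of each $\sigma(p_i)$ to $T_{p_i}\Pbb^r$. Write
$D = p_1 + \dots + p_n$. Since $H^1(N_C) = 0$, the image of $d\Phi$ is the
kernel of the surjection
\begin{equation}
\label{E:cokernel}
\partial_C \colon \bigoplus_i T_{p_i}\Pbb^r \longrightarrow H^0(N_C|_D)
\longrightarrow H^1(N_C(-D)).
\end{equation}

\begin{definition}
Let $\delta(d,g,n)$ be the codimension in $(\Pbb^r)^n$ of the closure $W$ of
the image of $\Phi$, and set
\[
e(d,g,n) = -\chi(N_C(-D)) = (r-1)n - (r+1)d + (r-3)(g-1).
\]
\end{definition}

By generic smoothness and \eqref{E:cokernel}, a general pair $(C,D)$ satisfies
\begin{equation}
\label{E:delta}
h^1(N_C(-D)) = \delta(d,g,n)
\qquad\text{and}\qquad
h^0(N_C(-D)) = \delta(d,g,n) - e(d,g,n).
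\end{equation}
In particular $\delta \geq \max(0,e)$, and the general curve satisfies
interpolation if and only if
\begin{equation}
\label{E:goal}
\delta(d,g,n) \leq \max\bigl(0,\, e(d,g,n)\bigr)
\end{equation}
for all $n \geq 0$. (One open set of curves serves for all $n$. Indeed,
vanishing of $H^1$ passes to smaller divisors and vanishing of $H^0$ to larger
ones, so only two values of $n$ matter.) All our upper bounds on $\delta$ come
from the following lemma.

\begin{lemma}
\label{T:cone}
Let $w \in (\Pbb^r)^n$, and let $Z$ be a nonempty subset of $\Phi^{-1}(w)$.
Then $\delta(d,g,n)$ is at most the codimension in $T_w (\Pbb^r)^n$ of the
closure of $\bigcup_{z \in Z} \operatorname{im} d\Phi_z$.
\end{lemma}

\begin{proof}
The differential of a morphism carries tangent cones to tangent cones. As
$\Hc_{d,g,n}$ is smooth, each $\operatorname{im} d\Phi_z$ therefore lies in the
tangent cone to $W$ at $w$. That cone has dimension $\dim W$.
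\end{proof}

\section{Attaching lines to a curve}
\label{S:lines}

We now compute the image of $d\Phi$ at a curve with lines attached. Fix a
smooth curve $B \in \Hc_{d,g}$ and distinct points $p_1, \dots, p_n \in B$ with
sum $D$. Put
\[
V = H^0(\Oc_{\Pbb^r}(1)), \qquad L = \Oc_B(1), \qquad
M = K_B(D) \otimes L^{-1}, \qquad U = H^0(N_B^\vee \otimes K_B(D)).
\]
By Serre duality, $\partial_B$ is a surjection onto $U^\vee$.

The bundle $N_B^\vee \otimes L$ is the subbundle of $V \otimes \Oc_B$ whose
fiber at $y$ consists of the linear forms vanishing on the tangent line at $y$.
Tensoring with $M$, we find that
\begin{equation}
\label{E:U}
U = \{\, G \in V \otimes H^0(M) \;:\; \text{$G$ vanishes on $2\Delta$, as a
section of $L \boxtimes M$ on $B \times B$} \,\}.
\end{equation}
Thus $G \in U$ can be evaluated at any $(q,y) \in \Pbb^r \times B$. We write
$\ev_{q,y} \in U^\vee$ for the functional $G \mapsto G(q,y)$, which is defined
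up to a scalar.

\begin{lemma}
\label{T:lines}
Let $\ell_1, \dots, \ell_k$ be disjoint lines, each meeting $B$ in one or two
points, away from $D$ and without tangency. Then
$X = B \cup \ell_1 \cup \dots \cup \ell_k$ satisfies $H^1(\Oc_X(1)) = 0$, and
the image of $d\Phi$ at $(X; p_1, \dots, p_n)$ is $\partial_B^{-1}(\Lambda)$,
where
\[
\Lambda = \bigl\langle\, \ev_{q,y} \;:\; 1 \leq j \leq k, \ \
y \in B \cap \ell_j, \ \ q \in \ell_j \,\bigr\rangle \subset U^\vee.
\]
\end{lemma}

\begin{proof}
We first recall the description of $N_X$ from \cite[Corollary~3.2]{HH}. At a
node, choose formal coordinates in which $B$ is the $t_1$-axis and the line is
the $t_2$-axis. The ideals of $X$ and $B$ are $(t_1t_2, t_3, \dots, t_r)$ and
$(t_2, t_3, \dots, t_r)$. Hence $N_X^\vee|_B$ is the subsheaf of $N_B^\vee$
whose sections annihilate, at each node, the direction of the attached line.
This says that
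\begin{equation}
\label{E:perp}
H^0(N_X^\vee|_B \otimes K_B(D)) = \Lambda^\perp \subset U.
\end{equation}
The same calculation shows that $N_X|_{\ell_j}$ contains
$N_{\ell_j} \simeq \Oc_{\Pbb^1}(1)^{r-1}$, with quotient of finite length.

Now let $\mathcal{F}$ be either $\Oc_X(1)$ or $N_X(-D)$, and consider
\[
0 \longrightarrow \bigoplus_j \mathcal{F}|_{\ell_j}(-B \cap \ell_j)
\longrightarrow \mathcal{F} \longrightarrow \mathcal{F}|_B \longrightarrow 0.
\]
Each $B \cap \ell_j$ has degree at most $2$, so the first term has no $H^1$,
and $H^1(\mathcal{F}) \simeq H^1(\mathcal{F}|_B)$. This gives
$H^1(\Oc_X(1)) = 0$. It also identifies $\partial_X$ with $\partial_B$ followed
by the map $H^1(N_B(-D)) \to H^1(N_X|_B(-D))$. The latter is Serre dual to the
inclusion \eqref{E:perp}, so its kernel is $\Lambda$.
\end{proof}

Our first application raises the degree. Lines meeting the curve once serve the
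same purpose in \cite[Section~10]{ALY}, under additional hypotheses. Note that
$e(d+1,g,n+1) = e(d,g,n) - 2$.

\begin{proposition}
\label{T:degree}
We have $\delta(d+1,g,n+1) \leq \max\bigl(0,\, \delta(d,g,n) - 2\bigr)$.
\end{proposition}

\begin{proof}
Take $(B,D)$ general, so that $\dim U = \delta(d,g,n)$, and set
$m = \min(2, \dim U)$. We claim that for general $q \in \Pbb^r$, the map
\[
U \longrightarrow H^0(M), \qquad G \longmapsto G(q, \cdot\,)
\]
has rank at least $m$. This is clear if $m \leq 1$. Otherwise, choose
independent $G, G' \in U$, and let $\lambda_i, \lambda_i' \in V$ be their
coefficients in a basis of $H^0(M)$. A nonzero pure tensor does not vanish on
$\Delta$, so we may assume that $\lambda_1$ and $\lambda_2$ are independent. If
$G(q,\cdot\,)$ and $G'(q,\cdot\,)$ were dependent for all $q$, we would have
$\lambda_1\lambda_i' = \lambda_i\lambda_1'$ for all $i$. The case $i = 2$ gives
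$\lambda_1' = c\lambda_1$ for a scalar $c$, and then $G' = cG$. This
contradiction proves the claim.

Fix a general $q$. For general $y \in B$, Lemma~\ref{T:lines} applies to
$X_y = B \cup \overline{qy}$. Mark this curve at $p_1, \dots, p_n, q$. Since
the line can pivot about $y$, the image of $d\Phi$ contains
$0 \oplus T_q\Pbb^r$, and so it equals
\[
\partial_B^{-1}\bigl(\langle \ev_{q,y} \rangle\bigr) \oplus T_q\Pbb^r.
\]
As $y$ varies, the subspaces $\langle \ev_{q,y} \rangle$ sweep out an
irreducible cone in $U^\vee$. By the claim, its span has dimension at least
$m$. Since $m \leq 2$, the cone itself has dimension at least $m$. The marked
points do not depend on $y$, so Lemma~\ref{T:cone} gives
$\delta(d+1,g,n+1) \leq \dim U - m$.
\end{proof}

\section{Secant cones of rank two bundles}
\label{S:secant}

In this section, we describe the cone swept out when chords are attached to
$B$, and find out what must happen if it is smaller than expected.

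\begin{definition}
Let $E$ be a rank two vector bundle on a smooth irreducible projective surface
$Y$, and let $\rho \colon \Eb \to Y$ be the total space of $E^\vee$. We regard
sections of $E$ as functions on the fourfold $\Eb$ that are linear on the
fibers. The \emph{$k$th secant cone} $\Sigma_k \subset H^0(E)^\vee$ is the
closure of the image of
\[
\psi \colon \Eb^k \longrightarrow H^0(E)^\vee, \qquad
\psi(v_1, \dots, v_k)(G) = G(v_1) + \dots + G(v_k).
\]
We write $u_k(E)$ for its codimension. The expected value of $u_k(E)$ is
$\max(0,\, h^0(E) - 4k)$.
\end{definition}

\begin{proposition}
\label{T:chords}
In the setting of Section~\ref{S:lines}, suppose that $V = H^0(L)$. Let
$\pi \colon B \times B \to Y = \Sym^2 B$ be the quotient map, and put
\[
A = (L \boxtimes M)(-2\Delta) \qquad\text{and}\qquad E = \pi_* A.
\]
Then $\delta(d+k, g+k, n) \leq u_k(E)$ for all $k \geq 0$.
\end{proposition}

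\begin{proof}
By \eqref{E:U}, we have $U = H^0(A) = H^0(E)$. As $B$ is not planar, $k$
general chords $\overline{x_jy_j}$ satisfy the hypotheses of
Lemma~\ref{T:lines}, and each meets $B$ exactly twice. Attaching them gives a
curve in $\Hc_{d+k,g+k}$. Since $\ev_{y,y} = 0$, the space $\Lambda$ is spanned
by the functionals $\ev_{x_j,y_j}$ and $\ev_{y_j,x_j}$. The fiber of $E$ at
$z_j = x_j + y_j$ is $A|_{(x_j,y_j)} \oplus A|_{(y_j,x_j)}$, so
$\Lambda = \psi\bigl(\prod_j \rho^{-1}(z_j)\bigr)$. As the chords vary, these
spaces sweep out a dense subset of $\Sigma_k$. Now apply Lemma~\ref{T:cone}.
\end{proof}

The next lemma is a form of Terracini's principle that a hyperplane tangent to
a defective variety at general points is tangent along a locus of positive
dimension \cite{Terracini, DF, CC}.

\begin{lemma}
\label{T:terracini}
Suppose that
\begin{enumerate}
\item[(a)] $H^0(E) \to \bigoplus_j E|_{z_j}$ is surjective for some points
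  $z_1, \dots, z_k \in Y$, and
\item[(b)] $u_k(E) > \max(0,\, h^0(E) - 4k)$.
\end{enumerate}
Then for general $v = (v_1, \dots, v_k) \in \Eb^k$ there is a subspace
$U_v \subset H^0(E)$ of dimension $u_k(E)$, each nonzero element of which
factors as $G = sH$. Here $s$ is an equation for a curve $S \subset Y$ through
all the points $\rho(v_j)$, and $H \in H^0(E(-S))$ vanishes at all the points
$v_j$.
\end{lemma}

\begin{proof}
Let $\Omega \subset \Eb^k$ be a dense open set, stable under permutations, on
which (a) holds for $z_j = \rho(v_j)$ and $\psi$ is a smooth map to the smooth
locus of $\Sigma_k$. For $v \in \Omega$, the annihilator of the image of
$d\psi_v$ is
\[
U_v = \{\, G \in H^0(E) \;:\; \text{$dG = 0$ at $v_1, \dots, v_k$} \,\}.
\]
This is the conormal space of $\Sigma_k$ at $\psi(v)$. So it has dimension
$u_k(E)$, and it is constant on the fibers of $\psi|_\Omega$.

By (b), the vector bundle $\ker d\psi$ on $\Omega$ has positive rank. By (a),
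the linear map $\psi|_{\prod \rho^{-1}(z_j)}$ is injective. Hence one of the
differentials $dz_j$ is not identically zero on $\ker d\psi$, and by symmetry
none of them is. Take $v$ general, and let $\Gamma_j \subset \Eb$ be the
closure of the $j$th projection of the component through $v$ of the fiber of
$\psi|_\Omega$. Then $\Gamma_j$ is irreducible, contains $v_j$, and is not
contracted by $\rho$. Every $G \in U_v$ has $dG = 0$ at all points of
$\Gamma_j$.

Let $G \in U_v$ be nonzero. The derivative of $G$ along the fiber
$\rho^{-1}(z)$ is the value $G(z) \in E|_z$. So the section $G$ vanishes on
$\rho(\Gamma_j)$, whose closure must therefore be a curve. Let $S$ be the
reduced union of these curves, and write $G = sH$. At a general point of
$\Gamma_j$ we have $s = 0$ and $ds \neq 0$, so in a local trivialization
$0 = dG = H\,ds$ gives $H = 0$. Thus $H$ vanishes on $\Gamma_j$, and in
particular at $v_j$.
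\end{proof}

\section{Chords of rational normal curves}
\label{S:rational}

Here we take $B \simeq \Pbb^1$, so that $Y \simeq \Pbb^2$ and
$\pi^*\Oc(1) = \Oc(1,1)$. This will give \eqref{E:goal} for $d = g+r$ in all
but five cases.

\begin{proposition}
\label{T:plane}
Let $0 \leq a \leq b$ with $b \geq 1$. Put $E = \pi_*\Oc(a,b)$ and
$h = h^0(E) = (a+1)(b+1)$. Then $u_k(E) \leq \max(0,\, h - 4k)$, except
possibly when
\begin{enumerate}
\item[(i)] $k = 2$ and $(a,b) \in \{(1,3), (2,2)\}$, in which case
  $u_2(E) \leq h - 7$; or
\item[(ii)] $k = 5$ and $(a,b) = (3,4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k_0 = \lceil (a+1)b/2 \rceil$. Then $4k_0 \geq h$, and $k = k_0$ falls
under neither (i) nor (ii). For $k = k_0$ the assertion is thus that
$u_k(E) = 0$. Since $\Sigma_k \subset \Sigma_{k+1}$, it is enough to treat
$k \leq k_0$.

We first check hypothesis (a) of Lemma~\ref{T:terracini}. Take general lines
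$R_0, \dots, R_a \subset \Pbb^2$, and choose $\lceil (a+b)/2 \rceil - i$
general points on $R_i$. This gives at least $k_0$ points in all. The curve
$Q_i = \pi^{-1}(R_i)$ is smooth and rational, of bidegree $(1,1)$, and the
points chosen on $R_i$ have at most $a + b - 2i + 1$ preimages on it. Forms of
bidegree $(a-i, b-i)$ cut out on $Q_i$ the complete series of degree $a+b-2i$.
Hence forms of bidegree $(a,b)$ that vanish on $Q_0, \dots, Q_{i-1}$ take
arbitrary values at these preimages. Prescribing values for $i = 0, \dots, a$
in turn proves (a).

Now suppose that $u = u_k(E) > \max(0,\, h - 4k)$, and apply
Lemma~\ref{T:terracini}. If $S$ has degree $c$, then $H$ is a form of bidegree
$(a-c, b-c)$, so $1 \leq c \leq a$. Write
\[
\gamma = \frac{c(c+3)}{2}, \qquad \alpha = a + 1 - c, \qquad
\beta = b + 1 - c, \qquad m = \alpha + \beta.
\]
General points impose independent conditions on a linear system until it is
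empty. So $s$ lies in a vector space of dimension $\gamma + 1 - k$, and $H$ in
one of dimension $\alpha\beta - k$, and both numbers must be positive. The
space $U_v$ is covered by the products $sH$ for finitely many $c$. For one such
$c$, therefore,
\begin{equation}
\label{E:count}
k \leq \gamma, \qquad k \leq \alpha\beta - 1, \qquad
h - 4k < u \leq \gamma + \alpha\beta - 2k.
\end{equation}
Substituting $h = \alpha\beta + c(m + c)$, we obtain
\begin{equation}
\label{E:inequality}
c(c + 2m - 3) < 4k \leq \min\bigl(2c(c+3),\ 4\alpha\beta - 4\bigr).
\end{equation}

The first upper bound gives $c \geq 2m - 8$. The second excludes $m = 2$ and
$m = 3$, where it equals $0$ and $4$. So $m \geq 4$, and hence
$c + 2m - 3 \geq m + 2$. As $4\alpha\beta - 4 \leq (m-2)(m+2)$, it follows that
$c \leq m - 3$. Only $(m,c) = (4,1)$ and $(m,c) = (5,2)$ remain.

In the first case, \eqref{E:inequality} gives $6 < 4k \leq 8$. Thus $k = 2$,
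while $a + b = 4$ and $a \geq 1$, and \eqref{E:count} gives
$u \leq \alpha\beta - 2 = h - 7$. In the second case, it gives
$18 < 4k \leq \min(20,\, 4\alpha\beta - 4)$. Thus $k = 5$ and
$(\alpha,\beta) = (2,3)$, so $(a,b) = (3,4)$.
\end{proof}

\begin{remark}
When $b = a + 1$, we have $E \simeq \Oc_{\Pbb^2}(a)^2$, and
Proposition~\ref{T:plane} is Terracini's theorem on pairs of ternary forms
\cite{Terracini, DF}. The count \eqref{E:count} is modeled on his. Case (ii) is
the pair of cubics, which London \cite{London} found to be defective, so it
cannot be removed from the proposition.
\end{remark}

\begin{corollary}
\label{T:linearly-normal}
For $d = g + r$, inequality \eqref{E:goal} holds except possibly when
\begin{enumerate}
\item[(i)] $(g,n) = (2,10)$ and $r \in \{3,4,5\}$, in which case
  $\delta(d,g,n) \leq 2$; or
\item[(ii)] $(g,n) = (5,13)$ and $r \in \{5,6\}$.
\end{enumerate}
\end{corollary}

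\begin{proof}
Apply Proposition~\ref{T:chords} to a rational normal curve, with $k = g$. Here
$A = \Oc(r-2,\, n-r-4)$. If $n < r + 4$, then $H^0(A) = 0$ and so $\delta = 0$.
Otherwise
\[
h^0(A) - 4g = (r-1)(n-r-3) - 4g = e(g+r, g, n),
\]
and we use Proposition~\ref{T:plane} with $\{a,b\} = \{r-2,\, n-r-4\}$.
\end{proof}

\section{Chords of elliptic normal curves}
\label{S:elliptic}

To remove case (ii) of Corollary~\ref{T:linearly-normal}, we attach four chords
to an elliptic curve in place of five chords to a rational one. We use the
following standard facts about a line bundle $P$ on an abelian surface
\cite[Chapters~3 and~4]{BL}. If $P$ is ample, then $h^0(P) = P^2/2$ and
$H^1(P) = 0$. If $h^0(P) \geq 2$ and $P$ is not ample, then $P$ is pulled back
from the quotient by an elliptic curve $F$; in that case
$P \equiv h^0(P) \cdot F$ and $P^2 = 0$.

\begin{proposition}
\label{T:elliptic}
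For $r \in \{5,6\}$, we have $\delta(r+5, 5, 13) = 0$.
\end{proposition}

\begin{proof}
Let $B \subset \Pbb^r$ be an elliptic normal curve and $n = 13$, so that
$\{\deg L, \deg M\} = \{6,7\}$. By Proposition~\ref{T:chords}, it suffices to
show that $u_4(E) = 0$.

Let $F_1, F_2 \subset B \times B$ be fibers of the two projections, and $F_3$ a
fiber of the addition map. Then $F_i^2 = 0$, and $F_i \cdot F_j = 1$ for
$i \neq j$. Pulling back the diagonal of $\Pbb^1 \times \Pbb^1$ by a double
cover $B \to \Pbb^1$ gives $\Delta + F_3 \equiv 2F_1 + 2F_2$. With a suitable
numbering, therefore,
\[
A \equiv 2F_1 + 3F_2 + 2F_3, \qquad A^2 = 32, \qquad A \cdot F_3 = 5.
\]
In particular $A$ is ample and $h^0(E) = 16$. Any elliptic curve
$F \subset B \times B$ has $A \cdot F \geq 4$, because $F \cdot F_i = 0$ for at
most one $i$.

Addition makes $Y$ a $\Pbb^1$-bundle over $B$. Choose two general points on
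each of two fibers. Their preimages consist of four points on each of two
translates of $F_3$. These eight points impose independent conditions on
$H^0(A)$, since $A$ has degree $5$ on each translate and $A - 2F_3$ is ample.
This is hypothesis (a) of Lemma~\ref{T:terracini} for $k = 4$.

Suppose that $u_4(E) > 0$, and take $S$ and $H \neq 0$ from that lemma. As
$A - \pi^*S$ is effective, $S$ has bounded degree. So $\Oc_Y(S)$ lies in one of
finitely many components of $\Pic Y$, each of dimension $1$. The curves $S$
with $h^0(\Oc_Y(S)) \leq 3$ thus depend on at most three parameters, and none
of them contains four general points of $Y$. In the same way, the sections $H$
with $h^0(E(-S)) \leq 3$ depend on at most three parameters up to scale, and
none of them vanishes at four general points of $\Eb$. Taking $A_1 = \pi^*S$,
we conclude that
\[
A = A_1 + A_2 \qquad\text{with}\qquad h^0(A_1) \geq 4
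\quad\text{and}\quad h^0(A_2) \geq 4.
\]

If both summands are ample, then $A_i^2 \geq 8$, and the Hodge index theorem
gives $A_1 \cdot A_2 \geq 8$. Since $A^2 = 32$, equality holds throughout,
which forces $A_1 \equiv A_2$. If one summand is not ample, it is numerically
$mF$ with $m \geq 4$, and the other has square
\[
0 \leq (A - mF)^2 = 32 - 2m\,(A \cdot F) \leq 32 - 8m.
\]
So $m = 4$ and the other summand is not ample either; by the same argument it
is numerically $4F'$. In both cases $A \cdot F_3$ is even, a contradiction.
\end{proof}

\section{Proof of interpolation}
\label{S:proof}

The following statement contains the ``if'' direction of Theorem~\ref{T:main}.

\begin{theorem}
\label{T:codimension}
Inequality \eqref{E:goal} holds for all $d \geq g + r$ and $n \geq 0$, unless
$(d,g,r)$ is one of the triples \eqref{E:exceptions} and $n = 10$.
\end{theorem}

\begin{proof}
We use induction on $d$. The case $d = g + r$ is
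Corollary~\ref{T:linearly-normal} together with Proposition~\ref{T:elliptic}.
Let $d > g + r$. We may assume $n \geq 1$, since $\delta(d,g,0) = 0$. By
Proposition~\ref{T:degree},
\[
\delta(d,g,n) \leq \max\bigl(0,\, \delta(d-1,g,n-1) - 2\bigr).
\]
If $(d-1,g,n-1)$ satisfies \eqref{E:goal}, the right side is at most
$\max(0,\, e(d,g,n))$. If not, then by induction it is one of the three
excluded cases, and the right side is zero by
Corollary~\ref{T:linearly-normal}(i).
\end{proof}

\section{The exceptional curves of genus two}
\label{S:exceptional}

It remains to show that interpolation fails for the triples
\eqref{E:exceptions}. In \cite{ALY} this is explained by a surface scroll
containing the curve. It can also be read off from \eqref{E:U}.

\begin{proposition}
\label{T:failure}
Let $r \in \{3,4,5\}$, let $B \in \Hc_{r+2,2}$ be smooth, and let $D$ consist
of ten distinct points of $B$. Then $H^0(N_B(-D))$ and $H^1(N_B(-D))$ are both
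nonzero.
\end{proposition}

\begin{proof}
Here $e = e(r+2,2,10) = (r-3)(5-r) \geq 0$, so it suffices to show that
$\dim U \geq e + 1$. The line bundles $L' = L \otimes K_B^{-1}$ and
$M' = M \otimes K_B^{-1}$ have degrees $r$ and $8 - r$. Hence $h^0(L') = r-1$,
$h^0(M') = 7-r$, and $h^0(L' \otimes M') = 7$. The sections of
$L' \boxtimes M'$ that vanish on $\Delta$ therefore form a space of dimension
at least $(r-1)(7-r) - 7 = e + 1$. Let $\omega_1, \omega_2$ be a basis of
$H^0(K_B)$. The section
$\omega_1 \otimes \omega_2 - \omega_2 \otimes \omega_1$ is nonzero and vanishes
on $\Delta$. Since $V = H^0(L)$, multiplication by it embeds this space in $U$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\begin{proof}[Proof of Corollary~\ref{T:points}]
Smooth curves are dense in $\Hc_{d,g,n}$, so $n$ general points lie on a
nonspecial curve exactly when $\delta(d,g,n) = 0$. By \eqref{E:delta} and
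Theorem~\ref{T:codimension}, this is equivalent to $e(d,g,n) \leq 0$, except
when $n = 10$ and the triple is one of \eqref{E:exceptions}. For those triples,
$e(d,g,9) < 0$, while $\delta(d,g,10) > 0$ by Proposition~\ref{T:failure}.
\end{proof}

\end{document}
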